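# Affinization along walls and the classification of twisted braided module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian, Savage and Shen proved that, for a strict braided automorphism $\sigma$ of a strict braided category $\mathcal C$, the $\sigma$-braided structures on a module category correspond to extensions of the action to the twisted affinization. We extend their theorem to arbitrary braided endofunctors, and more generally to arbitrary domain walls, with no strictness assumption. We then determine the structure of the affinization up to Morita equivalence for every braided fusion category and every twist. Its blocks are the twisted conjugacy classes of the Tannaka group of the Müger centre. When this centre is Tannakian, the blocks are group-theoretical, and every group-theoretical Morita class occurs.

## 1. Introduction

### 1.1 Previous results

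Let $\mathcal C$ be a braided strict monoidal category and $\sigma$ a strict braided automorphism. Building on Mousaaid–Savage [MS], Salmasian–Savage–Shen [SSS, Thm. 5.2, Cor. 5.3] prove that $\sigma$-braided structures on a strict right $\mathcal C$-module category correspond bijectively to extensions of the action to $\mathrm{Aff}_\sigma(\mathcal C)$. They deduce that $\mathrm{Aff}_\sigma(\mathcal C)$ is the free $\sigma$-braided module on one object. Counterparts in factorization homology are due to Ben-Zvi–Brochier–Jordan [BBJ, Thm. 3.11] without twist, and to Keller–Müller [KM] for finite group actions on balanced categories.

For braided fusion categories, more is known in two cases.

* **No twist.** Braided modules form the Drinfeld centre of the 2-category of $\mathcal C$-modules [DN]. Its components are counted by the transparent simple objects [JFR], and its structure is studied in [KTZ, Dé]. For premodular $\mathcal C$, Tham [Th] shows that the annular category is multifusion, and computes it when $\mathcal C$ is modular or symmetric; see also [Wa].
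* **$\mathcal C$ nondegenerate and $\sigma$ invertible.** Then $\sigma$ corresponds to a unique invertible module category [ENO2].

### 1.2 Definitions

Categories are essentially small, and are either ordinary or linear over a commutative ring. Monoidal functors are strong. Juxtaposition denotes tensor product or action, $\circ$ denotes composition, and an object also denotes its identity morphism. Associators, unitors and the structure isomorphisms of monoidal functors are omitted from the notation, but are not assumed trivial.

Let $(\mathcal C,\beta)$ be braided. A **wall** over $\mathcal C$ is a monoidal category $\mathcal A$ with two monoidal functors $L,R:\mathcal C\to Z(\mathcal A)$ to its Drinfeld centre, whose half-braidings
$$l_{X,A}:L_XA\to AL_X,\qquad r_{X,A}:R_XA\to AR_X$$
satisfy
$$r_{X,L_Y}\circ l_{Y,R_X}=\mathrm{id},\tag{W1}$$
$$r_{X,R_Y}=R(\beta_{X,Y}),\qquad l_{Y,L_X}^{-1}=L(\beta_{X,Y}).\tag{W2}$$
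In the cocomplete setting, these are the 1-endomorphisms of $\mathcal C$ in the Morita category of [BJS].

The **affinization** $\mathrm{Aff}(\mathcal A)$ is the category obtained from $\mathcal A$ by adjoining invertible *coils* $\xi_{A,X}:AR_X\to L_XA$, natural in $A\in\mathcal A$ and $X\in\mathcal C$, with
$$\xi_{A,XY}=\xi_{L_YA,X}\circ\xi_{AR_X,Y}.\tag{1}$$
Write $\iota:\mathcal A\to\mathrm{Aff}(\mathcal A)$ for the canonical functor. The morphisms $\xi_X=\xi_{\mathbf 1,X}:R_X\to L_X$ are called *dots*.

A **braiding** on a right $\mathcal A$-module category $\mathcal M$ is a natural isomorphism $\eta_{M,X}:ML_X\to MR_X$ such that
$$\eta_{MA,X}=(Mr_{X,A})\circ(\eta_{M,X}A)\circ(Ml_{X,A}^{-1}),\qquad
\eta_{M,XY}=\eta_{MR_X,Y}\circ(\eta_{M,X}L_Y).\tag{2}$$
A module functor is *braided* if its structure isomorphisms intertwine the braidings.

**Twists.** Any braided monoidal endofunctor $\sigma$ of $\mathcal C$ gives a wall:
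$$\mathcal A=\mathcal C,\quad L=\mathrm{id},\quad l_{X,A}=\beta_{A,X}^{-1},\quad R=\sigma,\quad r_{X,A}=\beta_{\sigma X,A}.$$
We then write $\mathrm{Aff}_\sigma(\mathcal C)$ and speak of $\sigma$-braided modules. For a strict automorphism these are the definitions of [SSS].

Non-strict twists include changes of framing. Take the identity functor with tensor structure $(\beta_{Y,X}\circ\beta_{X,Y})^n$. The case $n=0$ is the cylinder convention of [SSS]. The case $n=-1$ is the annulus convention, in which the double braiding makes $\mathcal C$ a braided module over itself. No balancing is needed.

### 1.3 Results

**Theorem 1 (extension of actions).** *Let $\mathcal A$ be any wall over any braided category $\mathcal C$.*

*(a) There is a unique monoidal structure on $\mathrm{Aff}(\mathcal A)$ for which $\iota$ is strict monoidal and*
$$\xi_{A,X}B=\xi_{AB,X}\circ(Ar_{X,B}),\qquad B\xi_{A,X}=(l_{X,B}A)\circ\xi_{BA,X}.\tag{3}$$

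*(b) For every right $\mathcal A$-module category $\mathcal M$, the formula $\eta_{M,X}=M\xi_X^{-1}$ is a bijection between extensions of the action to $\mathrm{Aff}(\mathcal A)$ and braidings on $\mathcal M$. It identifies the two 2-categories of modules. In particular, $\mathrm{Aff}(\mathcal A)$ is the free braided module on one object.*

*(c) Let $\sigma$ be a monoidal endofunctor of $\mathcal C$, not assumed braided, and define $\mathrm{Aff}_\sigma(\mathcal C)$ as above. Then the conclusion of (a) holds if and only if $\iota(\sigma\beta_{X,Y})=\iota(\beta_{\sigma X,\sigma Y})$ for all $X,Y$. For a complex fusion category $\mathcal C$, it holds if and only if $\sigma$ is braided.*

The remaining results are over $\mathbb C$. Let $\mathcal C$ be a braided fusion category. Its Müger centre $\mathcal E$, the subcategory of transparent objects, is $\mathrm{Rep}(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$. Let $\mathcal T$ be the completion of the affinization under direct sums and summands. By Theorem 1, finite semisimple braided modules are the same as finite semisimple $\mathcal T$-modules.

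**Theorem 2 (classification).** *Let $\sigma$ be any braided endofunctor of a braided fusion category $\mathcal C$. Then $\sigma$ preserves $\mathcal E$ and acts on it by pullback along an endomorphism $\phi$ of $G$. Let $G$ act on itself by $g\cdot x=gx\phi(g)^{-1}$, with stabilizers $G_x$.*

*(a) The category $\mathcal T$ is multifusion. Its blocks $\mathcal T_x$ correspond to the orbits of this action. Their number is the number of $\sigma$-fixed isomorphism classes of simple objects of $\mathcal E$. The centre $Z(\mathcal T_x)$ contains $\mathrm{Rep}(G_x,z)$ as a subcategory equal to its own centralizer.*

*(b) If $z=1$, then $\mathcal T_x$ is Morita equivalent to $\mathrm{Vec}_{G_x}^{\omega_x}$ for a 3-cocycle $\omega_x$. Hence indecomposable finite semisimple $\sigma$-braided modules are classified by an orbit $[x]$, a subgroup $K\le G_x$, and a 2-cochain $\psi$ with $d\psi=\omega_x|_K$, up to conjugation and coboundaries.*

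*(c) If $z\neq1$, then $\mathcal T_x$ is Morita equivalent to a $G_x/\langle z\rangle$-graded extension of $\mathrm{Vec}_{\mathbb Z/2}$. In particular, if $\mathcal E=\mathrm{sVec}$, there are exactly four such modules for every $\sigma$.*

*(d) There is exactly one such module if and only if $\sigma$ fixes no nontrivial transparent simple object. In that case $\mathcal T\simeq\mathrm{Mat}_n(\mathrm{Vec})$, where $n$ is the number of $\sigma$-fixed simple objects of $\mathcal C$.*

There is no restriction on the cocycle of an individual block.

**Theorem 3 (sharpness).** *For every finite group $\Gamma$ and every $\omega\in H^3(\Gamma,\mathbb C^\times)$, there are a braided fusion category with Müger centre $\mathrm{Rep}(\Gamma)$ and a strict braided automorphism of it for which some block of $\mathcal T$ is Morita equivalent to $\mathrm{Vec}_\Gamma^\omega$.*

Theorem 2 follows from Theorem 7, which treats all fusion walls.

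**What is new.** Theorem 1 contains the main theorem of [SSS] and removes its strictness and invertibility hypotheses. Its proof follows the coil-and-dot method of [MS, SSS]. The main contributions are Theorems 2, 3 and 7. They allow an arbitrary Müger centre together with an arbitrary twist or wall. We claim no novelty for the two special cases listed in §1.1. We do not treat the classification for nonsemisimple categories, and we do not give a closed formula for $\omega_x$.

## 2. The extension theorem

We use the half-braiding identities
$$r_{X,AB}=(Ar_{X,B})\circ(r_{X,A}B),\qquad r_{XY,A}=(r_{X,A}R_Y)\circ(R_Xr_{Y,A}),\tag{4}$$
and the same identities for $l$.

### Proof of Theorem 1(a)

Uniqueness is clear, because $\mathcal A$, the coils and their inverses generate the category.

*One-sided products.* We first check that (3) defines endofunctors $f\mapsto fB$ and $f\mapsto Bf$. The right-hand sides of (3) are invertible and natural in $A$ and $X$. They respect (1), since naturality of coils and (4) give
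$$\begin{aligned}
(\xi_{L_YA,X}B)\circ(\xi_{AR_X,Y}B)
&=\xi_{L_YAB,X}\circ\xi_{ABR_X,Y}\circ(Ar_{X,B}R_Y)\circ(AR_Xr_{Y,B})=\xi_{A,XY}B,\\
(B\xi_{L_YA,X})\circ(B\xi_{AR_X,Y})
&=(l_{X,B}L_YA)\circ(L_Xl_{Y,B}A)\circ\xi_{L_YBA,X}\circ\xi_{BAR_X,Y}=B\xi_{A,XY}.
\end{aligned}$$

*Associativity and unit.* The identities $(fB)B'=f(BB')$, $B'(Bf)=(B'B)f$ and $f\mathbf 1=f=\mathbf 1f$ hold on coils by (4). Both $(B'\xi_{A,X})B$ and $B'(\xi_{A,X}B)$ equal
$$(l_{X,B'}AB)\circ\xi_{B'AB,X}\circ(B'Ar_{X,B}).$$
These identities say that the associator and unitors of $\mathcal A$ remain natural on $\mathrm{Aff}(\mathcal A)$. The pentagon and triangle are inherited from $\mathcal A$.

*Interchange.* We must show that $(f1)\circ(1g)=(1g)\circ(f1)$. This property is preserved by composition, inversion and linear combinations in either variable. It holds when one morphism lies in $\mathcal A$, by naturality of $l$, $r$ and the coils. From (3),
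$$\xi_{A,X}=(\xi_XA)\circ r_{X,A}^{-1}=l_{X,A}^{-1}\circ(A\xi_X).\tag{5}$$
So it suffices to treat $f=A\xi_X$ and $g=\xi_YB$. By associativity we may take $A=B=\mathbf 1$. Now (W1) and (1) give
$$(\xi_XL_Y)\circ(R_X\xi_Y)=\xi_{L_Y,X}\circ r_{X,L_Y}\circ l_{Y,R_X}\circ\xi_{R_X,Y}=\xi_{XY}.\tag{6}$$
In the other order,
$$(L_X\xi_Y)\circ(\xi_XR_Y)=l_{Y,L_X}\circ\xi_{L_X,Y}\circ\xi_{R_Y,X}\circ r_{X,R_Y}
=l_{Y,L_X}\circ\xi_{YX}\circ r_{X,R_Y}.\tag{7}$$
By (W2), this is $L(\beta_{X,Y})^{-1}\circ\xi_{YX}\circ R(\beta_{X,Y})$, which equals $\xi_{XY}$ by naturality. ∎

**Proposition 4.** *Let $F:\mathcal A\to\mathcal B$ be a monoidal functor. Its monoidal extensions $\tilde F$ to $\mathrm{Aff}(\mathcal A)$ correspond bijectively, by $d_X=\tilde F(\xi_X)$, to natural isomorphisms $d_X:FR_X\to FL_X$ satisfying (with $F$ omitted)*
$$(Ad_X)\circ r_{X,A}=l_{X,A}\circ(d_XA),\qquad d_{XY}=d_Xd_Y.\tag{8}$$
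*A monoidal transformation $\alpha:F\Rightarrow F'$ is natural for the extensions given by $d,d'$ if and only if $\alpha_{L_X}\circ d_X=d'_X\circ\alpha_{R_X}$ for all $X$.*

*Proof.* The dots satisfy (8), by (5) and (6). By (5), they and their inverses generate $\mathrm{Aff}(\mathcal A)$ monoidally over $\mathcal A$. This proves injectivity and the last assertion.

Given $d$, put
$$\zeta_{A,X}=(d_XA)\circ r_{X,A}^{-1}=l_{X,A}^{-1}\circ(Ad_X).$$
This is invertible and natural. Moreover,
$$\begin{aligned}
\zeta_{L_YA,X}\circ\zeta_{AR_X,Y}
&=(d_XL_YA)\circ(r_{X,L_Y}^{-1}A)\circ(d_YR_XA)\circ(R_Yr_{X,A}^{-1})\circ r_{Y,AR_X}^{-1}\\
&=(d_Xd_YA)\circ(r_{Y,R_X}A)\circ r_{Y,R_XA}^{-1}\circ(r_{X,A}^{-1}R_Y)\\
&=(d_{XY}A)\circ(R_Xr_{Y,A}^{-1})\circ(r_{X,A}^{-1}R_Y)=\zeta_{A,XY}.
\end{aligned}$$
The second equality uses (W1), (8) and naturality of $r_{Y,-}$. Thus $\xi\mapsto\zeta$ defines a functor extending $F$.

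By (4), the first expression for $\zeta$ satisfies the first formula of (3), and the second expression satisfies the second. Hence the extension is monoidal. ∎

### Proof of Theorem 1(b) and (c)

Apply Proposition 4 to the action functor $\mathcal A\to\mathrm{End}(\mathcal M)^{\mathrm{rev}}$. With $d=\eta^{-1}$, the conditions (8) are exactly (2).

An $\mathcal A$-module functor is an $\mathrm{Aff}(\mathcal A)$-module functor exactly when its structure isomorphisms are natural for the new morphisms. By (5) and module coherence, it suffices to check the dots, and this is the condition of being braided. Module natural transformations are the same on both sides. Freeness is now the usual fact that evaluation at $\mathbf 1$ is an equivalence from module functors $\mathrm{Aff}(\mathcal A)\to\mathcal M$ to $\mathcal M$. This proves (b).

In the setting of (c), the proof of (a) is valid through (7). Interchange therefore holds if and only if
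$$\beta_{X,Y}^{-1}\circ\xi_{YX}\circ\beta_{\sigma X,\sigma Y}=\xi_{XY}.$$
Naturality gives $\xi_{XY}=\beta_{X,Y}^{-1}\circ\xi_{YX}\circ\sigma(\beta_{X,Y})$. Cancelling proves the first assertion. The assertion for fusion categories is proved after Lemma 5. ∎

## 3. Fusion walls and a mass formula

From now on, $\mathcal C$ and $\mathcal A$ are fusion categories over $\mathbb C$. We write $\mathcal T=\mathcal T(\mathcal C,\mathcal A)$ for the completed affinization. The symbol $|\cdot|$ denotes the Frobenius–Perron dimension of an object or a fusion category, and a prime on a subcategory denotes its centralizer. A functor is *dominant* if every object of its target is a summand of an object in its image. Let $\bar X$ be the dual of $X$ with evaluation $\mathrm{ev}_X:X\bar X\to\mathbf 1$.

We use the following standard facts.

**(F1)** Let $\mathcal N$ be a finite semisimple $\mathcal C$-bimodule category. The objects $V\in\mathcal N$ equipped with natural multiplicative isomorphisms $Y\triangleright V\to V\triangleleft Y$ form a finite semisimple category. It is the category of modules over the canonical algebra, and the free object on $V$ has underlying object $\bigoplus_{X\in\mathrm{Irr}\,\mathcal C}\bar X\triangleright V\triangleleft X$. See [EGNO, §§7.9–7.11] and [ENO1, §2].

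**(F2)** The blocks of a multifusion category $\mathcal U$ correspond to the primitive idempotents of $\mathrm{End}_{Z(\mathcal U)}(\mathbf 1)$. Suppose $\mathcal U$ is indecomposable, and write $\mathbf 1=\bigoplus_j\mathbf 1_j$ with $\mathbf 1_j$ simple. Each fusion category $\mathcal U_{jj}=\mathbf 1_j\mathcal U\mathbf 1_j$ is Morita equivalent to $\mathcal U$ and has the same centre [KZ, §2.5]. This centre is nondegenerate of dimension $D(\mathcal U)^2$, where $D(\mathcal U):=|\mathcal U_{jj}|$. Thus $D(\mathcal U)$ is independent of $j$ and is a Morita invariant.

**(F3)** If $\mathcal K$ is a fusion subcategory of a nondegenerate braided fusion category $\mathcal N$, then $|\mathcal K||\mathcal K'|=|\mathcal N|$ [EGNO, Thm. 8.21.5].

**(F4)** (Deligne; see [EGNO, §9.9].) A symmetric fusion category has a symmetric monoidal functor $F$ to $\mathrm{sVec}$, unique up to isomorphism. It is equivalent to $\mathrm{Rep}(\mathrm{Aut}_\otimes F,z)$, where $z$ is the parity automorphism.

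The next lemma is the form of the tube-category description that we need; compare [MS, FSS].

**Lemma 5.** *Put $u_X=L(\mathrm{ev}_X)\circ\xi_{L_{\bar X},X}:L_{\bar X}R_X\to\mathbf 1$. For $A,B\in\mathcal A$, the map*
$$\bigoplus_{X\in\mathrm{Irr}\,\mathcal C}\mathcal A(A,BL_{\bar X}R_X)\to\mathcal T(A,B),\qquad (f_X)\mapsto\sum_X(Bu_X)\circ f_X,\tag{9}$$
*is bijective. The category $\mathcal T$ is multifusion.*

*Proof.* Since $\iota$ is monoidal, $\mathcal T$ is rigid. By duality we may assume $B=\mathbf 1$.

*Surjectivity.* The dots form a monoidal natural transformation, so $\xi_X^{-1}$ is a mate of the dot on a dual of $X$. By (3) and (5), the category $\mathrm{Aff}(\mathcal A)$ is therefore generated by $\mathcal A$ and the coils, without their inverses.

Consider the span of the morphisms $u_X\circ f$, with $X$ arbitrary and $f$ in $\mathcal A$. It contains $\mathrm{id}_{\mathbf 1}=u_{\mathbf 1}$ and is stable under precomposition with $\mathcal A$. Any $f:L_YA\to L_{\bar X}R_X$ can be written as
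$$f=(L(\mathrm{ev}_Y)L_{\bar X}R_X)\circ(L_Yf'),\qquad f':A\to L_{\bar Y}L_{\bar X}R_X.$$
Naturality of coils and (1) give
$$u_X\circ f\circ\xi_{A,Y}=u_{XY}\circ(f'R_Y).$$
So the span is also stable under precomposition with coils, and it contains every morphism to $\mathbf 1$. By naturality, decomposing $X$ into simple summands shows that simple $X$ suffice.

*Injectivity.* Let $\mathcal P$ be the category of linear functors $\mathrm{Aff}(\mathcal A)^{\mathrm{op}}\to\mathrm{Vec}$ with finite-dimensional values. The restriction of such a functor to $\mathcal A$ has the form $\mathcal A(-,V)$. Its extension to the coils consists of natural isomorphisms
$$\mathcal A(L_XA,V)\to\mathcal A(AR_X,V)$$
compatible with (1). By duality and the Yoneda lemma, these are natural multiplicative isomorphisms $L_YV\to VR_{Y^{**}}$, where $Y=\bar X$. So (F1) applies to $\mathcal P$, with $\mathcal C$ acting on $\mathcal A$ through $L$ and $R\circ(-)^{**}$.

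By surjectivity, the representable functors belong to $\mathcal P$. By the Yoneda lemma, the functor represented by $\mathbf 1$ is the free object on $\mathbf 1$. Its underlying object is thus $\bigoplus_XL_{\bar X}R_X$. The two sides of (9) have equal dimension, which proves injectivity.

Finally, $\mathcal P$ is finite semisimple, and each simple object is a quotient, hence a summand, of a representable functor. Therefore $\mathcal T\simeq\mathcal P$. ∎

The summand $X=\mathbf 1$ in (9) shows that $\iota$ is faithful. The proof used only the monoidal structure (3) and the identity (6). It therefore applies in the setting of Theorem 1(c) whenever that monoidal structure exists, and completes the proof of Theorem 1(c).

**Lemma 6.** *Let $F:\mathcal A\to\mathcal U$ be a dominant monoidal functor from a fusion category to an indecomposable multifusion category. Then*
$$\sum_{Y\in\mathrm{Irr}\,\mathcal A}|Y|\dim\mathcal U(FY,\mathbf 1)=\frac{|\mathcal A|}{D(\mathcal U)}.$$

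*Proof.* Give $K=K_0(\mathcal U)\otimes\mathbb R$ the inner product in which the simple objects are orthonormal, and let $*$ be the anti-involution given by duality. Put
$$p=|\mathcal A|^{-1}\sum_Y|Y|\,[FY].$$
Then $p^2=p=p^*$, and every coefficient of $p$ is positive by dominance. We must show that $\langle p,\mathbf 1\rangle=1/D(\mathcal U)$.

Left multiplication by $p$ on $K\mathbf 1_j$ is an orthogonal projection. Its matrix entries $\langle pU,U'\rangle=\langle p,U'U^*\rangle$ are positive, because $U'U^*\ne0$ for simple $U,U'\in\mathcal U\mathbf 1_j$. By the Perron–Frobenius theorem, it is the projection onto a single positive unit vector $w_j$.

Put $t_{ij}=\|\mathbf 1_iw_j\|^2$, so that $\sum_it_{ij}=1$. Since $p\mathbf 1_j$ is a multiple of $w_j$, we have $p\mathbf 1_ip\mathbf 1_j=t_{ij}\,p\mathbf 1_j$. Applying $*$ gives $\mathbf 1_kp\mathbf 1_ip=t_{ik}\,\mathbf 1_kp$. Hence
$$t_{ij}\,\mathbf 1_kp\mathbf 1_j=\mathbf 1_kp\mathbf 1_ip\mathbf 1_j=t_{ik}\,\mathbf 1_kp\mathbf 1_j.$$
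As $\mathcal U$ is indecomposable, $\mathbf 1_kp\mathbf 1_j\neq0$. So $t_{ij}$ does not depend on $j$, and $\sum_jt_{jj}=1$.

Right multiplication by $\mathcal U_{jj}$ commutes with the projection. Thus $\mathbf 1_jw_j$ is a positive common eigenvector for right multiplication in the fusion ring of $\mathcal U_{jj}$. It is therefore proportional to $\sum_{V\in\mathrm{Irr}\,\mathcal U_{jj}}|V|\,V$, which gives $\langle w_j,\mathbf 1_j\rangle^2=t_{jj}/D(\mathcal U)$. Consequently
$$\langle p,\mathbf 1\rangle=\sum_j\langle p\mathbf 1_j,\mathbf 1_j\rangle=\sum_j\langle w_j,\mathbf 1_j\rangle^2=1/D(\mathcal U).\qquad∎$$

Each functor $\mathcal A\to\mathcal T_b$ to a block of $\mathcal T$ is dominant. By (9),
$$\sum_{Y\in\mathrm{Irr}\,\mathcal A}|Y|\dim\mathcal T(Y,\mathbf 1)=\sum_{X\in\mathrm{Irr}\,\mathcal C}|L_{\bar X}R_X|=|\mathcal C|.$$
Summing Lemma 6 over the blocks gives the **mass formula**
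$$\sum_b\frac1{D(\mathcal T_b)}=\frac{|\mathcal C|}{|\mathcal A|}.\tag{10}$$

## 4. The structure of the affinization of a fusion wall

Define three fusion subcategories of $Z(\mathcal A)$:

* $\mathcal I$ is generated by $L(\mathcal C)$ and $R(\mathcal C)$;
* $\mathcal W=\mathcal I'$;
* $\mathcal F$ is generated by $L(\mathcal E)$ and $R(\mathcal E)$.

By (W1) and (W2), $\mathcal F\subset\mathcal W\cap\mathcal I$. Hence $\mathcal F$ is symmetric and centralizes $\mathcal W$. Both $\mathcal W$ and $\mathcal F$ are walls over $\mathcal E$, with half-braidings given by the braiding of $Z(\mathcal A)$. Put
$$\mathcal S=\mathcal T(\mathcal E,\mathcal W),\qquad\mathcal Q=\mathcal T(\mathcal E,\mathcal F).$$

Fix a symmetric monoidal functor $F:\mathcal F\to\mathrm{sVec}$. By (F4) we may choose a monoidal isomorphism $d_0:FR|_{\mathcal E}\to FL|_{\mathcal E}$. Let $H=\mathrm{Aut}_\otimes F$ and $G=\mathrm{Aut}_\otimes(FL|_{\mathcal E})$. Define homomorphisms $\lambda,\rho:H\to G$ by
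$$\lambda(h)=hL,\qquad\rho(h)=d_0\circ hR\circ d_0^{-1}.$$
Let $H$ act on $G$ by $h\cdot x=\lambda(h)x\rho(h)^{-1}$, with stabilizers $H_x$. The parity automorphism $z$ lies in every $H_x$.

**Theorem 7.** *There are fully faithful monoidal functors $\mathcal Q\subset\mathcal S\subset Z(\mathcal T)$. The blocks of $\mathcal Q$, $\mathcal S$ and $\mathcal T$ are all indexed by the $H$-orbits in $G$. For each orbit $[x]$:*

* *$\mathcal Q_x\simeq\mathrm{Rep}(H_x,z)$;*
* *the centralizer of $\mathcal S_x$ in $Z(\mathcal T_x)$ is $\mathcal Q_x$, so $Z(\mathcal T_x)$ is a minimal nondegenerate extension of $\mathcal S_x$;*
* *$\displaystyle D(\mathcal T_x)=\frac{|\mathcal A|}{|\mathcal C|}\cdot\frac{|G|}{[H:H_x]}$.*

*Moreover,*
$$|\mathcal W||\mathcal F|=\bigl(|\mathcal A||\mathcal E|/|\mathcal C|\bigr)^2.\tag{11}$$

*Proof.*

**Step 1: a functor $\mathcal S\to Z(\mathcal T)$.** Rewrite (5) as
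$$(A\xi_X)\circ r_{X,A}=l_{X,A}\circ(\xi_XA).\tag{12}$$
Let $W\in\mathcal W$ have half-braiding $w$. Then $w_{L_X}=l_{X,W}^{-1}$ and $w_{R_X}=r_{X,W}^{-1}$. So (12) with $A=W$ says that $w$ is natural for the dots. Being multiplicative, $w$ is natural on all of $\mathrm{Aff}(\mathcal A)$. This gives a braided functor $\mathcal W\to Z(\mathcal T)$.

For $X\in\mathcal E$, equation (12) says that $\xi_X$ is a morphism in $Z(\mathcal T)$. Proposition 4 therefore extends this functor to a monoidal functor $\Psi:\mathcal S\to Z(\mathcal T)$ which sends dots to dots.

**Step 2: $\Psi$ is fully faithful.** By rigidity and passage to summands, it suffices to consider morphisms $W\to\mathbf 1$ with $W\in\mathcal W$.

Let $h_{X,B}=(l_{\bar X,B}R_X)\circ(L_{\bar X}r_{X,B})$ be the half-braiding of $L_{\bar X}R_X$. By (3) and naturality of coils,
$$\begin{aligned}
(Bu_X)\circ h_{X,B}
&=(B\,L(\mathrm{ev}_X))\circ l_{X\bar X,B}\circ\xi_{L_{\bar X}B,X}\circ(L_{\bar X}r_{X,B})\\
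&=(L(\mathrm{ev}_X)B)\circ\xi_{L_{\bar X}B,X}\circ(L_{\bar X}r_{X,B})=u_XB.
\end{aligned}$$
Write $a\in\mathcal T(W,\mathbf 1)$ uniquely as $\sum_Xu_X\circ f_X$. It is a morphism in $Z(\mathcal T)$ exactly when $aB=(Ba)\circ w_B$ for all $B\in\mathcal A$. By the preceding computation and the uniqueness in (9), this means
$$h_{X,B}\circ(f_XB)=(Bf_X)\circ w_B\qquad\text{for all }X,B.$$
In other words, each $f_X$ is a morphism in $Z(\mathcal A)$. Hence
$$Z(\mathcal T)(W,\mathbf 1)=\bigoplus_{X\in\mathrm{Irr}\,\mathcal C}Z(\mathcal A)(W,L_{\bar X}R_X).\tag{13}$$

We claim that only transparent $X$ contribute. If the summand for $X$ is nonzero, duality and semisimplicity give a nonzero morphism $f:R_X\to L_XW$ in $Z(\mathcal A)$. For $Y\in\mathcal C$, put $t=\beta_{Y,X}\circ\beta_{X,Y}-\mathrm{id}$. The object $L_XW$ centralizes $R_Y$, so naturality of the double braiding gives $(fR_Y)\circ R(t)=0$. It follows that $f\circ R(t')=0$, where
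$$t'=(X\,\mathrm{ev}_Y)\circ(t\bar Y):XY\bar Y\to X.$$
If $t\ne0$, then $t'$ is a nonzero morphism to a simple object, hence a split epimorphism. This would force $f=0$. So $t=0$ for all $Y$, and $X\in\mathcal E$.

By Lemma 5 for the wall $\mathcal W$ over $\mathcal E$, the remaining terms of (13) are exactly $\mathcal S(W,\mathbf 1)$, and $\Psi$ realizes this identification. Thus $\Psi$ is fully faithful. Lemma 5 also shows that $\mathcal Q\to\mathcal S$ is fully faithful, since $\mathcal F\subset\mathcal W$ is full.

**Step 3: the blocks.** The categories $\mathcal Q$, $\mathcal S$ and $Z(\mathcal T)$ have the same algebra $\mathrm{End}(\mathbf 1)$. By (F2) their blocks correspond to those of $\mathcal T$, and we obtain inclusions of fusion categories
$$\mathcal Q_b\subset\mathcal S_b\subset Z(\mathcal T_b).$$
Objects of $\mathcal Q$ and $\mathcal S$ are summands of objects of $\mathcal F$ and $\mathcal W$, respectively. So $\mathcal Q_b$ centralizes $\mathcal S_b$ and is symmetric.

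Consider the groupoid of symmetric monoidal functors $\mathcal Q\to\mathrm{sVec}$. Each such functor is supported on one block. By (F4), the isomorphism classes correspond to the blocks, and the automorphism groups are their Tannaka groups.

By Proposition 4, this groupoid also consists of pairs $(F',d)$, where $F':\mathcal F\to\mathrm{sVec}$ is symmetric and $d:F'R|_{\mathcal E}\to F'L|_{\mathcal E}$ is a monoidal isomorphism. The first condition of (8) is automatic here, by naturality of the symmetry of $\mathrm{sVec}$.

Up to isomorphism we may take $F'=F$ and $d=x\circ d_0$ with $x\in G$. An element $h\in H$ carries $x$ to $\lambda(h)x\rho(h)^{-1}$. So the blocks are the $H$-orbits, and $\mathcal Q_x\simeq\mathrm{Rep}(H_x,z)$.

**Step 4: dimensions.** The assignment $X\boxtimes Y\mapsto L_XR_Y$ gives dominant monoidal functors $\mathcal C\boxtimes\mathcal C\to\mathcal I$ and $\mathcal E\boxtimes\mathcal E\to\mathcal F$. Apply Lemma 6 to both. The sum for the second functor is part of the sum for the first, so
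$$|\mathcal E|^2/|\mathcal F|\le|\mathcal C|^2/|\mathcal I|.$$
By (F3), $|\mathcal I||\mathcal W|=|\mathcal A|^2$. Therefore
$$\frac{|\mathcal E|}{\sqrt{|\mathcal W||\mathcal F|}}\le\frac{|\mathcal C|}{|\mathcal A|}.$$

Since $\mathcal Q_x\subset\mathcal S_x'$, (F3) also gives $|\mathcal S_x||\mathcal Q_x|\le D(\mathcal T_x)^2$. Now apply the mass formula (10) to $\mathcal T$, $\mathcal S$ and $\mathcal Q$, together with the Cauchy–Schwarz inequality:
$$\frac{|\mathcal C|}{|\mathcal A|}
=\sum_{[x]}\frac1{D(\mathcal T_x)}
\le\sum_{[x]}\frac1{\sqrt{|\mathcal S_x||\mathcal Q_x|}}
\le\sqrt{\frac{|\mathcal E|}{|\mathcal W|}\cdot\frac{|\mathcal E|}{|\mathcal F|}}
\le\frac{|\mathcal C|}{|\mathcal A|}.$$
All three inequalities are thus equalities.

The first gives $D(\mathcal T_x)^2=|\mathcal S_x||\mathcal Q_x|$ for every $x$, hence $\mathcal S_x'=\mathcal Q_x$. The second gives $|\mathcal S_x|/|\mathcal Q_x|=|\mathcal W|/|\mathcal F|$. The third gives (11). Combining them,
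$$D(\mathcal T_x)=|\mathcal Q_x|\frac{\sqrt{|\mathcal W||\mathcal F|}}{|\mathcal F|}
=\frac{|H_x|\,|\mathcal A|\,|G|}{|H|\,|\mathcal C|}.\qquad∎$$

## 5. Proof of Theorem 2

**(a)** Apply Theorem 7 to the wall defined by $\sigma$. Here $L$ is fully faithful and $L(\mathcal E)\subset\mathcal F\subset\mathcal W$. Equation (11) reads $|\mathcal W||\mathcal F|=|\mathcal E|^2$, so
$$\mathcal W=\mathcal F=L(\mathcal E).$$
In particular $R(\mathcal E)\subset L(\mathcal E)$, so $\sigma$ preserves $\mathcal E$. We have $H=G$, $\lambda=\mathrm{id}$, $\rho=\phi$ and $\mathcal S=\mathcal Q$. Theorem 7 now gives the blocks and the assertion about centralizers. It also gives
$$D(\mathcal T_x)=|G_x|.\tag{14}$$

Since $|\sigma X|=|X|$, for simple $X$ the space $\mathcal C(X,\sigma X)$ is one-dimensional if $\sigma X\cong X$ and zero otherwise. By (9), $\dim\mathrm{End}_{\mathcal S}(\mathbf 1)$ is the number of fixed simple objects of $\mathcal E$. This dimension is the number of blocks. Likewise $\dim\mathrm{End}_{\mathcal T}(\mathbf 1)$ is the number of fixed simple objects of $\mathcal C$.

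**(b)** We use [ENO3, Thm. 1.3]: a fusion category is Morita equivalent to a $K$-graded extension of $\mathcal D$ if and only if its centre contains a Tannakian subcategory $\mathrm{Rep}(K)$ such that the de-equivariantization of $\mathrm{Rep}(K)'$ by $\mathrm{Rep}(K)$ is $Z(\mathcal D)$. By (F2), this applies to $\mathcal T_x$.

If $z=1$, take $K=G_x$. By (a) the de-equivariantization is $\mathrm{Vec}$. So $\mathcal T_x$ is Morita equivalent to a $G_x$-graded extension of $\mathrm{Vec}$, that is, to some $\mathrm{Vec}_{G_x}^{\omega_x}$. Its indecomposable module categories are classified by the pairs $(K,\psi)$ in the statement [Os]; the precise conjugation action on these pairs is given in [Na].

**(c)** If $z\ne1$, take $K=G_x/\langle z\rangle$. The de-equivariantization $\mathcal N$ of $\mathrm{Rep}(K)'$ is nondegenerate of dimension $|G_x|^2/|K|^2=4$. It contains the de-equivariantization of $\mathrm{Rep}(G_x,z)$, which is $\mathrm{sVec}$.

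By [DMNO, §5], $\mathcal N$ is Witt equivalent to $Z(\mathcal T_x)$, and a Witt-trivial category is a Drinfeld centre. Hence $\mathcal N=Z(\mathcal D)$ with $|\mathcal D|=2$, so $\mathcal D=\mathrm{Vec}_{\mathbb Z/2}^\alpha$. For nontrivial $\alpha$, the simple objects of this centre have self-braidings $1,1,i,-i$, so it does not contain $\mathrm{sVec}$. Thus $\alpha$ is trivial, and [ENO3, Thm. 1.3] gives the first assertion.

If $\mathcal E=\mathrm{sVec}$, then $G=\langle z\rangle$ and there are two blocks. Each is Morita equivalent to $\mathrm{Vec}_{\mathbb Z/2}$, which has two indecomposable module categories.

**(d)** Each block has an indecomposable module, so uniqueness forces a single block. By (a), there is a single block exactly when $\mathbf 1$ is the only fixed transparent simple object. In that case $G$ acts transitively on itself, so $G_x=1$ and $D(\mathcal T)=1$. Thus $\mathcal T$ is Morita equivalent to $\mathrm{Vec}$. It follows that $\mathcal T\simeq\mathrm{Mat}_n(\mathrm{Vec})$ with $n=\dim\mathrm{End}_{\mathcal T}(\mathbf 1)$, and this category has a unique indecomposable module. ∎

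## 6. Proof of Theorem 3

The construction is a form of dimension shifting, related to the trivialization of cocycles by abelian extensions (compare [Ta]).

Represent $\omega$ by a normalized cocycle with values in the $n$-th roots of unity, with $n\ge2$. Let $e$ be the identity of $\Gamma$. Put $\Lambda=(\mathbb Z/n)[\Gamma]$, with augmentation $\varepsilon$, and set
$$\Lambda_i=\varepsilon^{-1}(i),\qquad\widehat\Lambda_0=\mathrm{Hom}(\Lambda_0,\mathbb C^\times).$$
The group $\Gamma$ acts on $\Lambda$ by left multiplication, and on characters by $(g\chi)(ga)=\chi(a)$.

For $v=\sum_yv_yy\in\Lambda$, define $\omega(g,h,v)=\prod_y\omega(g,h,y)^{v_y}$. This is a character of $v$. The cocycle identity gives
$$\omega(gh,k,v)\,\omega(g,h,kv)=\omega(g,h,k)^{\varepsilon(v)}\,\omega(g,hk,v)\,\omega(h,k,v).\tag{15}$$

**The category.** Let $\mathcal D$ be the category of finite-dimensional $\Lambda_0\times\widehat\Lambda_0$-graded vector spaces. Give it the braiding $x\otimes y\mapsto\chi'(a)\,y\otimes x$, for $x$ of degree $(a,\chi)$ and $y$ of degree $(a',\chi')$. It is nondegenerate.

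By (15) with $\varepsilon=0$, the group $\Gamma$ acts on $\mathcal D$ by braided regrading functors, with composition isomorphisms $\omega(g,h,a)$. Let $\mathcal C=\mathcal D^\Gamma$ be the equivariantization. Its objects are graded spaces $X$ with operators
$$\pi_g:X_{(a,\chi)}\to X_{(ga,g\chi)},\qquad\pi_e=1,\qquad\pi_g\pi_h=\omega(g,h,a)\pi_{gh}\ \text{ on }X_{(a,\chi)}.$$
The forgetful functor to $\mathcal D$ is braided, faithful and dominant. So the transparent objects are those of trivial degree, and the Müger centre is $\mathrm{Rep}(\Gamma)$.

**The twist.** Let $\sigma$ keep the graded space and replace $\pi_g$ by
$$\pi_g^\sigma=\chi(e-g^{-1})\,\pi_g\quad\text{on }X_{(a,\chi)}.$$
The relations are preserved because
$$(h\chi)(e-g^{-1})\,\chi(e-h^{-1})=\chi(e-(gh)^{-1}).$$
The factor is multiplicative in $\chi$, so $\sigma$ is a strict braided automorphism.

**A braided module.** Let $\mathcal M$ be the category of finite-dimensional $\Lambda_1\times\widehat\Lambda_0$-graded vector spaces. The category $\mathcal C$ acts by tensor product of graded spaces. This module is indecomposable, since $\mathcal C\to\mathcal D$ is dominant.

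Put $\theta(v,\psi)=\psi(v-e)$. For degrees $m=(v,\psi)$ and $b=(a,\chi)$, let $\eta_{M,X}$ act on $M_m\otimes X_b$ by
$$\eta(m,b)=\theta(m+b)/\theta(m)=\psi(a)\,\chi(v+a-e).$$
The first expression gives the second axiom in (2). Adding $(a',\chi')$ to $m$ multiplies $\eta(m,b)$ by the double braiding $\chi'(a)\chi(a')$, which is the first axiom. So $\mathcal M$ is $\sigma$-braided. It is an indecomposable module over one block $\mathcal T_x$.

**Its endofunctors.** Let $T_g:\mathcal M\to\mathcal M$ move degree $m$ to degree $gm$. The maps
$$1\otimes\pi_g:T_g(M\otimes X)\to T_g(M)\otimes X$$
make it a $\mathcal C$-module functor. It is braided, because
$$\eta(gm,gb)=\chi(e-g^{-1})\,\eta(m,b).$$
By Theorem 1, each $T_g$ is an invertible object of the fusion category $\mathrm{End}_{\mathcal T_x}(\mathcal M)$. These objects are pairwise nonisomorphic, since $T_g$ moves degree $(e,1)$ to degree $(g,1)$.

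By (F2) and (14), this fusion category has dimension $|\Gamma_x|\le|\Gamma|$. Hence the $T_g$ are all of its simple objects.

Multiplication by $\omega(g,h,v)$ on $M_{(v,\psi)}$ is an isomorphism of module functors $T_gT_h\to T_{gh}$. Indeed, $\pi_g\pi_h=\omega(g,h,a)\pi_{gh}$, and $\omega(g,h,-)$ is a character. By (15) with $\varepsilon(v)=1$, the two resulting isomorphisms $T_gT_hT_k\to T_{ghk}$ differ by the scalar $\omega(g,h,k)$.

Therefore $\mathcal T_x$ is Morita equivalent to $\mathrm{Vec}_\Gamma^{\omega^{\pm1}}$, where the sign depends only on conventions. Replacing $\omega$ by $\omega^{-1}$ if necessary proves the theorem. ∎
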